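\documentclass[oneside]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\Hbar}{\overline{\mathbf H}}
\newcommand{\EH}{\mathbf E\overline{\mathbf H}}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}
\newcommand{\GR}{\mathrel{\mathcal R}}
\newcommand{\GL}{\mathrel{\mathcal L}}
\newcommand{\GH}{\mathrel{\mathcal H}}
\newcommand{\lL}{\leq_{\mathcal L}}
\newcommand{\IG}[1]{\langle E(#1)\rangle}
\newcommand{\act}{\mathbin{\triangleright}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\scT}{\mathscr T}
\newcommand{\PL}{\mathscr P}
\newcommand{\rlm}{\rightsquigarrow}
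\newcommand{\eps}{\varepsilon}

\title[Pointlike sets with respect to $\mathbf V$ and $\mathbf{EV}$]{Pointlike sets with respect to semidirectly closed pseudovarieties and the operator $\mathbf E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pv V$ be a decidable pseudovariety of finite semigroups which contains the semilattices and is closed under semidirect products. We prove that both $\pv V$ and $\pv{EV}$ have decidable pointlikes. This extends the decidability theorem of Henckell and Herman for $\pv{ER}$, and it covers $\pv{EA}$. We also prove that the operator $\pv E$ does not preserve decidability of pointlikes in general, even for pseudovarieties generated by one finite semigroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a pseudovariety $\pv V$, call a non-empty subset of a finite semigroup $S$ \textit{$\pv V$-pointlike} if every relational morphism from $S$ to a member of $\pv V$ relates all of its elements to a common point. An algorithm which finds these subsets also decides membership in $\pv V$, but decidable membership does not imply decidable pointlikes \cite{RS99,AS03}. Write
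\[
 \pv{EV}=\{S \mid \IG S\in\pv V\}.
\]
Henckell and Herman \cite{HH22} proved that $\pv{ER}$ has decidable pointlikes, where $\pv R$ consists of the $\mathcal R$-trivial semigroups.

Our main result (Theorem \ref{thm:main}) is that \textit{if $\pv V$ is closed under semidirect products, contains the semilattices, and has decidable membership, then $\pv V$ and $\pv{EV}$ both have decidable pointlikes}. Taking $\pv V=\pv R$ gives a new proof of decidability for $\pv{ER}$. Other instances are $\pv{ER}\cap\pv A$ and $\pv{EA}$, where $\pv A$ consists of the aperiodic semigroups.

Two parts of the proof apply more widely. For a large class of subpseudovarieties of $\pv{ER}$, the pointlikes of $S$ are computed by an automaton with at most $2^{|S|}$ states (Theorem \ref{thm:ER}). Moreover, the $\EH$-pointlikes have an explicit description for \textit{every} pseudovariety of groups $\pv H$ (Theorem \ref{thm:EH}); here $\Hbar$ consists of the semigroups whose subgroups lie in $\pv H$.

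One would like $\pv{EV}$ to have decidable pointlikes whenever $\pv V$ does. Transfer questions of this kind, for a family of operators which includes $\pv E$, are raised in \cite{HH21}. We show that this statement is false, even when $\pv V$ is generated by one finite semigroup (Theorem \ref{thm:undec}). We do not know whether the semilattice hypothesis can be removed from Theorem \ref{thm:main}; removing it would require computing pointlikes for solvable groups.

Besides \cite{HH22}, the closest earlier work is that of van Gool and Steinberg on $\Hbar$ \cite{vGS}, which builds on \cite{Hen88,HRS}. It supplies one case of the main theorem, and we adapt its automaton. Pointlikes are also known to be decidable for $\pv R$ \cite{ACZ}, for $\pv J*\pv G=\pv{EJ}$ (see \cite{PZ19}), and for the proper subpseudovariety $\pv A\malcev\pv G$ of $\pv{EA}$ \cite{PZ23}.

\subsection{Organization of paper}
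Section \ref{sec:prelim} fixes notation and lists the results we quote. Section \ref{sec:track} gives a criterion for a transition semigroup to lie in a pseudovariety.

The Krohn--Rhodes theorem splits the main result into three cases. Sections \ref{sec:ER} and \ref{sec:LER} treat the first two by bounding the size of an automaton which computes pointlikes. Sections \ref{sec:lower}--\ref{sec:upper} treat $\EH$ and end with the main theorem. Section \ref{sec:undec} contains two counterexamples.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Our general reference is \cite{QT}. Maps act on the right, and $\eps$ is the empty word.
\begin{itemize}
\item $S^I$ is $S$ with a new identity $I$, and $E(S)$ is the set of idempotents of $S$. The idempotent power of $x$ is $x^\omega$.
\item $\pv{Sl}$ consists of the semilattices, $\pv D$ of the semigroups whose idempotents are right zeros, and $\pv{LER}$ of those $S$ with $eSe\in\pv{ER}$ for all $e\in E(S)$.
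\item $\pv U\malcev\pv V$ consists of the semigroups having a relational morphism into $\pv V$ under which the inverse images of idempotents lie in $\pv U$.
\item $K_{\pv H}(G)$ is the least normal subgroup of a group $G$ with quotient in $\pv H$.
\end{itemize}
\end{notation}

\subsection{Semidirectly closed pseudovarieties}\label{pre:cases}
By \cite[Theorem~4.8.3]{QT}, $T\in\pv{ER}$ if and only if no two distinct idempotents of $T$ are $\mathcal R$-equivalent, if and only if $T$ acts by partial injections on each of its $\mathcal R$-classes. Let $RZ$ be the two-element right zero semigroup. It follows that $T\in\pv{ER}$ if and only if $T$ contains no copy of $RZ$, and that $T\in\pv{LER}$ if and only if $T$ contains no copy of $RZ^I$.

Call $\pv V$ \textbf{semidirectly closed} if $\pv V*\pv V=\pv V$. By Stiffler's theorems \cite{Sti}, such a $\pv V$ contains $\pv R$ if it contains $\pv{Sl}$, and contains $\pv D$ if it contains $RZ$. By the Krohn--Rhodes theorem, if it contains $RZ^I$ then it equals $\Hbar$, where $\pv H$ is the class of its groups.

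\subsection{Automata}
Automata are finite, complete and deterministic. The state reached from $q$ by a word $w$ is $q\act w$, and the transition semigroup of $\cA$ is $\scT_\cA$. A \textbf{component} is a class of mutually reachable states.

Let $\cA$ have alphabet $\Sigma$ and state set $Q$, and let $\cB$ have alphabet $Q\times\Sigma$. Their \textbf{cascade} has transitions $(p,q)\act s=(p\act(q,s),\,q\act s)$. If $\scT_\cB\in\pv U$ and $\scT_\cA\in\pv V$, then its transition semigroup lies in $\pv U*\pv V$.

\subsection{Pointlikes}\label{pre:pl}
An \textbf{$S$-complex} is a semigroup of non-empty subsets of $S$, under setwise product, which contains the singletons and all non-empty subsets of its members. The following facts are standard \cite{QT,vGS}.
\begin{enumerate}
\item The $\pv V$-pointlike subsets of $S$ form an $S$-complex $\PL_{\pv V}(S)$.
\item Some relational morphism $\rho:S\rlm T$ with $T\in\pv V$ \textbf{computes} them, meaning that every non-empty $t\rho^{-1}$ is $\pv V$-pointlike.
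\item The union of a $\pv V$-pointlike subset of $\PL_{\pv V}(S)$ belongs to $\PL_{\pv V}(S)$.
\end{enumerate}
Two languages are \textbf{$\pv V$-separable} if they have disjoint images under some morphism into a member of $\pv V$. If $\pv V$-pointlike pairs are decidable, then so is $\pv V$-separability of regular languages \cite{Alm99}.

\subsection{Flows}\label{pre:flow}
A \textbf{flow automaton} for $S$ is an automaton $\cA$ with alphabet $S$, an initial state $\iota$ which no transition enters, and a map $\Phi$ from the other states to non-empty subsets of $S$ such that
\[
 s\in(\iota\act s)\Phi\qquad\text{and}\qquad (q\Phi)\{s\}\subseteq(q\act s)\Phi .
\]
If $\scT_\cA\in\pv V$, then each $\pv V$-pointlike set is contained in some $q\Phi$ \cite[Proposition~2.5]{vGS}. If in addition every $q\Phi$ is $\pv V$-pointlike, we say that $\cA$ \textbf{computes} $\PL_{\pv V}(S)$.

Suppose that $\pv V$ has decidable membership, and that $\PL_{\pv V}(S)$ is always computed by a flow automaton whose size has a computable bound. Then $\pv V$ has decidable pointlikes. Indeed, a set is pointlike exactly when it lies in a flow value of each of the finitely many flow automata within the bound whose transition semigroups are in $\pv V$.

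\begin{lem}\label{lem:idem}
Let $S$ be a finite semigroup and let $y\in S$.
\begin{enumerate}
\item If $z\in E(S)$ and $z\lL y$, then $yz=z'y$ for some $z'\in E(S)$.
\item If $y=ywy$ with $w\in\IG S^I$, then $y\in\IG S$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $z=xy$ with $x\in S^I$ and take $z'=yzx$.

Claim (2) is FitzGerald's argument \cite{Fitz}. It is clear if $w=I$. Let $w=e_1\cdots e_n$ with each $e_j$ idempotent. Then $f_j=e_j\cdots e_n\,y\,e_1\cdots e_{j-1}$ is idempotent, and $ye_1\cdots e_jf_j=ye_1\cdots e_{j-1}$. Hence $y=(yw)f_n\cdots f_1$, where $yw$ is idempotent as well.
\end{proof}

\section{Tracking}\label{sec:track}

\begin{defn}
Let $\cA$ be an automaton over $\Sigma$. A morphism $\eta:\Sigma^+\to T$ \textbf{tracks} $\cA$ if
\[
 u\eta=v\eta\quad\Longrightarrow\quad q\act u=q\act v
\]
whenever $q\act u$ and $q\act v$ both lie in the component of $q$. A pseudovariety $\pv V$ is \textbf{tracking-closed} if $\scT_\cA\in\pv V$ whenever $\cA$ is tracked by a morphism into a member of $\pv V$.
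\end{defn}

\begin{lem}\label{lem:track}
The following are tracking-closed:
\begin{enumerate}
\item every semidirectly closed pseudovariety $\pv V$ which contains $\pv{Sl}$;
\item $\pv R\malcev\pv U$, for every pseudovariety $\pv U$; and
\item $\pv{EV}$, for every tracking-closed $\pv V$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta:\Sigma^+\to T$ track $\cA$, with $T$ in the pseudovariety in question.

(1) Call a function on $\Sigma^*$ \textit{admissible} if its restriction to $\Sigma^+$ factors through a morphism into a member of $\pv V$. It suffices to show that $w\mapsto q\act w$ is admissible for each state $q$. List the components as $C_1,\dots,C_n$ so that no transition lowers the index. Let $wf_k$ be the first state outside $C_1\cup\dots\cup C_k$ on the run of $w$ from $q$, or $q\act w$ if there is none. Then $f_0$ is constant and $wf_n=q\act w$. We assume that $f_{k-1}$ is admissible and prove that $f_k$ is.

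Suppose that $C_k$ contains a cycle. For each $c\in C_k$ choose $z_c\in\Sigma^+$ fixing $c$. Define $wh_c\in T$ as a product with one factor for each letter $s$ of $w$: the factor is $s\eta$ if the preceding prefix $p$ has $pf_{k-1}=c$, and is $z_c\eta$ otherwise. A cascade shows that $h_c$ is admissible. If $wf_{k-1}=c$, write $w=pu$, where $p$ is the shortest prefix reaching $c$. Then
\[
 wh_c=(z_c^{|p|}u)\eta\qquad\text{and}\qquad q\act w=c\act z_c^{|p|}u .
\]
So, by tracking, $wf_{k-1}$ and the values $wh_c$ determine $q\act w$ whenever this state is in $C_k$. If $C_k$ contains no cycle, then it is a single state and there is nothing to determine.

In both cases some admissible function $g$ agrees with $f_k$ on all words whose run has not taken a transition out of $C_k$. Now $wf_k$ equals $pg\act s$ for the first prefix $ps$ of $w$ with $pg\in C_k$ and $pg\act s\notin C_k$, and equals $wg$ if there is no such prefix. This first event can be recorded by a left zero semigroup with an adjoined identity, which lies in $\pv R\subseteq\pv V$. Another cascade shows that $f_k$ is admissible.

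(2) There is a morphism $\theta$ from $\Sigma^+$ into a member of $\pv U$ such that $(e\theta^{-1})\eta$ is $\mathcal R$-trivial for each idempotent $e$. Let $x,y\in e\theta^{-1}$, and let $z$ be a power of $xy$ which is idempotent in $T$ and in $\scT_\cA$. Then $(zx)\eta=z\eta$. Tracking at the state $q\act z$ gives $q\act zx=q\act z$ for every $q$. Thus the image of $e\theta^{-1}$ in $\scT_\cA$ satisfies $(xy)^\omega x=(xy)^\omega$, and so is $\mathcal R$-trivial.

(3) Represent each idempotent of $\scT_\cA$ by a word which is also idempotent in $T$. Regarded as an automaton over these words, $\cA$ is tracked by a morphism into $\IG T\in\pv V$. Hence $\IG{\scT_\cA}\in\pv V$.
\end{proof}

\section{Pseudovarieties below $\pv{ER}$}\label{sec:ER}

\subsection{}
As in \cite{HH22}, our automaton enlarges a set by right multiplication after each letter. Here the sets come from a given relational morphism, and the states have no group coordinates.

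\begin{prop}\label{prop:compress}
Let $\rho:S\rlm T$ have graph $\Gamma\subseteq S\times T$, with $T\in\pv{ER}$. There is a flow automaton $\cB$ for $S$, with at most $2^{|S|}$ states, such that
\begin{enumerate}
\item each flow value is contained in some $t\rho^{-1}$; and
\item if $\cB$ is regarded as an automaton over $\Gamma$ through the first projection, then it is tracked by the morphism $\eta:\Gamma^+\to T$ given by the second projection.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that each $F_t=t\rho^{-1}$ is non-empty. The non-empty subsets of the sets $F_t$ form an $S$-complex $\cK$. Call $X\in\cK$ \textit{full} if $X\subseteq XZ$ implies $X=XZ$ for all $Z\in\cK$. For each $X\in\cK$, choose $\overline X$ maximal among the members of $X\cK^I$ which contain $X$; this set is full. The states of $\cB$ are $\iota$ and the full sets, with
\[
 \iota\act s=\overline{\{s\}},\qquad X\act s=\overline{X\{s\}},\qquad X\Phi=X .
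\]
Only (2) needs proof.

Let $X$ be a state whose component contains a cycle. Then
\[
 T_X=\{t\in T\mid X\subseteq XF_t\}
\]
is a non-empty subsemigroup of $T$. Let $e$ be an idempotent in its minimal ideal. We claim that
\[
 X\act w=XF_{e(w\eta)}
\]
for every $w\in\Gamma^*$ such that $X\act w$ lies in the component of $X$. This implies (2).

For $w=\eps$ the claim holds because $X$ is full. Let $w$ be $w'$ followed by a letter with first coordinate $s$. Put $Y=X\act w'$, $Y'=X\act w$ and $t=e(w\eta)$. By induction, $Y\{s\}\subseteq XF_t$. Write $Y'=Y\{s\}Z$ with $Z\in\cK^I$. From $Y\{s\}\subseteq Y'$ we get $Y'\subseteq Y'Z$, so $Y'=Y'Z$, and hence $Y'=Y\{s\}Z^k$ for all $k\geq1$. Therefore
\[
 Y'\subseteq XF_{tf}\quad\text{for some idempotent } f\in T^I .
\]

Since $X$ is reachable from $Y'$ by a non-empty word, $X=Y'Z'$ for some $Z'\subseteq F_{t'}$ with $t'\in T$. Thus $tft'\in T_X$, and the choice of $e$ gives $tft'=e\,tft'\GR e$. It follows that $t\GR tf$. Right multiplication by $f$ sends both $t$ and $tf$ to $tf$, so $t=tf$ because $T\in\pv{ER}$. Hence $Y'\subseteq XF_t=Y'(Z'F_t)$, and equality holds because $Y'$ is full.
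\end{proof}

\begin{thm}\label{thm:ER}
Let $\pv V\subseteq\pv{ER}$ be tracking-closed. For every $S$, some flow automaton with at most $2^{|S|}$ states computes $\PL_{\pv V}(S)$. Hence $\pv V$ has decidable pointlikes if and only if it has decidable membership.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:compress} to a relational morphism which computes $\PL_{\pv V}(S)$, and use \ref{pre:flow}.
\end{proof}

By Lemma \ref{lem:track}, this covers $\pv R\malcev\pv U$ for every $\pv U\subseteq\pv{ER}$, as well as every semidirectly closed pseudovariety between $\pv{Sl}$ and $\pv{ER}$.

\section{Pseudovarieties below $\pv{LER}$}\label{sec:LER}

\subsection{}\label{ler:setup}
In this section $\pv V$ is semidirectly closed, contains $\pv{Sl}$ and $RZ$, and omits $RZ^I$. Let $\pv W$ be either $\pv V$ or $\pv{EV}$. Then $\pv W$ is tracking-closed, and $\pv W\subseteq\pv{LER}$ because $RZ^I$ consists of idempotents. Also $\pv D*\pv W\subseteq\pv W$. For $\pv W=\pv{EV}$ this holds because the idempotents of $U\rtimes T$ lie in $U\rtimes\IG T$.

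Fix $S$ and a relational morphism $\rho:S\rlm T$, with $T\in\pv W$, which computes $\PL_{\pv W}(S)$. Let $\Gamma$ be its graph, and choose a lift $\hat s\in\Gamma$ of each $s\in S$. We reduce to Proposition \ref{prop:compress} by inserting idempotents, as in the delay theorems of Tilson \cite{Til} and Steinberg \cite{St01}. To accommodate $\pv{EV}$, the inserted idempotents are chosen recursively.

\subsection{Marks}
By Ramsey's theorem we can compute an $n$ such that every word of length $n$ over $S$ has a non-empty factor with idempotent value. A \textbf{trigger} is a non-empty word of length at most $n$ which has idempotent value, while none of its proper non-empty suffixes does. A position of a word is a \textbf{mark} if a trigger, necessarily unique, ends there. Any $n$ consecutive positions include a mark.

The \textbf{window} of a word is its suffix of length $2n$, or the whole word if it is shorter. It determines the last mark and its trigger. The automaton which maintains the window has its transition semigroup in $\pv D$.

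Define $\tau:S^*\to\Gamma^I$, together with an idempotent $z_u\in\Gamma$ for each trigger $u=u's$, by the recursion $\eps\tau=I$,
\[
 z_u=\bigl((u'\tau)\hat s\bigr)^\omega,\qquad
 (ws)\tau=\begin{cases}(w\tau)\,\hat s\,z_u,&\text{if $ws$ ends with the trigger $u$;}\\ (w\tau)\,\hat s,&\text{if $ws$ ends with no trigger.}\end{cases}
\]
By induction, the first coordinate of $w\tau$ is the value of $w$ in $S$. Let $\mu(l,w)$ be the product of the factors which this recursion appends while $w$ is read after $l$. Thus $(lw)\tau=(l\tau)\mu(l,w)$, and $\mu(l,w)$ depends on $l$ only through its window.

\begin{lem}\label{lem:cut1}
For all words $l$ and $w$ we have $\mu(l,w)\in\IG\Gamma^I\,(w\tau)$.
\end{lem}

\begin{proof}
Induct on $|w|$, for all $l$ at once. The step from $w$ to $ws$ is immediate unless $lws$ ends with a trigger $u=l'ws$ with $l'\neq\eps$. In that case $(ws)\tau=(w\tau)\hat s$ and $\mu(l,ws)=\mu(l,w)\hat sz_u$. The inductive hypothesis for $l'$ gives
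\[
 z_u\lL\bigl((l'w)\tau\bigr)\hat s\lL(ws)\tau ,
\]
so Lemma \ref{lem:idem}(1) completes the step.
\end{proof}

\subsection{}
Let $\cC$ be the automaton over $S$ whose states are the pairs $(t,d)$, with $t\in T^I$ and $d$ a window. The letter $s$ multiplies $t$ by the second coordinate of $\mu(d,s)$ and updates $d$. Let $\cC'$ be $\cC$ together with a record of its previous $n$ states.

\begin{lem}\label{lem:C}
The transition semigroup of $\cC'$ lies in $\pv W$.
\end{lem}

\begin{proof}
Since $\pv D*\pv W\subseteq\pv W$, it is enough to treat $\cC$. This is a cascade of the window automaton and the action of $T$ on $T^I$. If $\pv W=\pv V$, then $\scT_\cC\in\pv V*\pv D\subseteq\pv V$.

Let $\pv W=\pv{EV}$. Suppose that $x$ acts idempotently on $\cC$, and let $y$ be the second coordinate of $x\tau$. Reading $xx$ from $(I,\eps)$ gives $y\in y\IG T^Iy$ by Lemma \ref{lem:cut1}. Hence $y\in\IG T$ by Lemma \ref{lem:idem}(2). By Lemma \ref{lem:cut1} again, every $\mu(d,x)$ has its second coordinate in $\IG T$. So, over an alphabet of such words $x$, the cascade uses only the action of $\IG T\in\pv V$. Thus $\IG{\scT_\cC}\in\pv V*\pv D\subseteq\pv V$.
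\end{proof}

\begin{prop}\label{prop:LER}
The complex $\PL_{\pv W}(S)$ is computed by a flow automaton whose size is bounded by a computable function of $|S|$.
\end{prop}

\begin{proof}
Let $\Gamma^\circ$ consist of a zero and the triples $(u,\gamma,v)$, where $u,v$ are triggers and $\gamma\in z_u\Gamma z_v$. Set $(u,\gamma,v)(v,\gamma',v')=(u,\gamma\gamma',v')$, and let all other products be zero. Projecting middle entries to $S$ and to $T$ yields semigroups $S^\circ$ and $T^\circ$, and $\Gamma^\circ$ is the graph of a relational morphism $S^\circ\rlm T^\circ$. A copy of $RZ$ in $T^\circ$ would give one in some monoid $eTe$, so $T^\circ\in\pv{ER}$. Let $\cB$ be the automaton supplied by Proposition \ref{prop:compress}.

Define $\cA$ over $S$ to store the first $2n$ letters of its input, the window, and a state of $\cB$, initially $\iota$. At each mark after the first, $\cA$ feeds the symbol
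\[
 (u,\;z_u\hat s_1\cdots\hat s_jz_v,\;v)
\]
to $\cB$. Here $u$ and $v$ are the previous and current triggers, and $s_1,\dots,s_j$ are the letters read since the previous mark. Keep only the reachable states; their number has a computable bound. For non-initial $q$, let $q\Phi$ be the set of values of the words leading to $q$. This is a flow.

We check that $q\Phi$ is pointlike. If the $\cB$-state of $q$ is $\iota$, then any word leading to $q$ has length less than $2n$, and $q\Phi$ is a singleton. Otherwise the value of a word leading to $q$ is $ayb$. Here $a$ is the value of its prefix up to the first mark, $b\in S^I$ is the value of its suffix after the last mark, and $y$ is the middle entry of the product in $S^\circ$ of the symbols fed to $\cB$. The state $q$ determines $a$ and $b$. By Proposition \ref{prop:compress}(1), all the elements $y$ lie in one set $t\rho^{-1}$. So $q\Phi\subseteq a(t\rho^{-1})b$ is $\pv W$-pointlike.

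By Lemma \ref{lem:C}, it remains to show that $S^+\to\scT_{\cC'}$ tracks $\cA$. Let $x\neq y$ act identically on $\cC'$. They have the same window, so both have length at least $2n$. Suppose that $q\act x$ and $q\act y$ lie in the component of $q$. Then the window $d$ of $q$ has length $2n$, and these two states have the same stored prefix and window.

Let $x'$ and $y'$ be the prefixes of $x$ and $y$ ending at their last marks. These marks have the same trigger $v$, and are at the same distance, less than $n$, from the end. Running $\cC'$ from $(I,d)$ shows that $\mu(d,x')$ and $\mu(d,y')$ have the same second coordinate. Let $u$ be the last trigger in $d$, and let $s_1,\dots,s_j$ be the letters of $d$ after it. The symbols fed to $\cB$ while $x$ is read from $q$ have product
\[
 (u,\;z_u\hat s_1\cdots\hat s_j\,\mu(d,x'),\;v),
\]
and likewise for $y$. The two products agree in $T^\circ$, and both runs of $\cB$ stay in one component. By Proposition \ref{prop:compress}(2), $q\act x=q\act y$.
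\end{proof}

\section{Lower bound for $\EH$}\label{sec:lower}

\begin{defn}\label{def:CEH}
Let $\pv H$ be any pseudovariety of groups. Let $\mathscr C_{\EH}(S)$ be the least $S$-complex $\cK$ such that
\[
 \bigcup K_{\pv H}(G)\in\cK\qquad\text{for every subgroup $G$ of $\IG\cK$.}
\]
\end{defn}

\begin{prop}\label{prop:lower}
For every $S$ we have $\mathscr C_{\EH}(S)\subseteq\PL_{\EH}(S)$.
\end{prop}

\begin{proof}
Put $\cK=\PL_{\EH}(S)$, and let $G$ be a subgroup of $\IG\cK$. A relational morphism $\cK\rlm T$ relates each idempotent to an idempotent, so it restricts to a relational morphism $\IG\cK\rlm\IG T$. The set $K_{\pv H}(G)$ is $\Hbar$-pointlike in $\IG\cK$ \cite[Proposition~2.4]{vGS}. It is therefore $\EH$-pointlike in $\cK$, and its union lies in $\cK$ by \ref{pre:pl}(3).
\end{proof}

\section{Automaton and flow}\label{sec:aut}

\subsection{}
Fix $S$ and $\pv H$, and put $\cK=\mathscr C_{\EH}(S)$. We use an automaton of $\mathcal L$-chains, following \cite{Hen88,HRS,vGS}. The difference is that only regular elements are enlarged, and always by an idempotent lying $\mathcal L$-below them. This gives control over products of idempotents.

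\subsection{Enlargement}\label{aut:Z}
Call an idempotent $E\in\cK$ \textbf{maximal} if no member of $E\cK E$ properly contains it. An $\mathcal L$-class, and each of its elements, is \textbf{settled} if the class is non-regular or contains a maximal idempotent.

For settled $X$ put $Z(X)=I$. In every other $\mathcal L$-class choose an idempotent $E$, and choose $Z$ maximal under inclusion among the members of $E\cK E$ containing $E$. Put $Z(X)=Z$ for all $X\GL E$. Since $Z=ZE\subseteq Z^2$, the set $Z$ is idempotent. It is a maximal idempotent because $Z\cK Z\subseteq E\cK E$. Moreover $XZ\GL EZ=Z$. Consequently:
\begin{enumerate}
\item $XZ(X)$ is settled, and $XZ(X)\lL X$;
\item $Y\subseteq YZ(X)$ whenever $Y\lL X$; and
\item if $Z(X)\neq I$, then $Z(X)$ is an idempotent with $Z(X)\lL X$, and $XZ(X)$ is strictly $\mathcal J$-below $X$.
\end{enumerate}

\subsection{Chains}
A \textbf{chain} is a sequence $c=(X_1,\dots,X_n)$ in $\cK$ with $X_1\lL\cdots\lL X_n$. The empty chain is denoted by $\iota$. Given $s\in S$, put $X_{n+1}=I$ and $M_{n+2}=\{s\}$, and define \textbf{multipliers} by
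\[
 M_i=M_{i+1}\,Z(X_iM_{i+1})\qquad(i=n+1,n,\dots,1).
\]
Set
\[
 c\circ s=(X_1M_1,\dots,X_{n+1}M_{n+1}).
\]
By \ref{aut:Z}(1), $X_iM_i\lL X_iM_{i+1}\lL X_{i+1}M_{i+1}$ for $i\leq n$, so $c\circ s$ is a chain of settled elements. By \ref{aut:Z}(2), $X_i\{s\}\subseteq X_iM_i$.

Extend $\circ$ to words. For $i\leq n$, let $\mu_i(c,w)$ be the product of the successive multipliers of the $i$-th entry while $w$ is read. It depends only on $w$ and the $\mathcal L$-classes of $X_i,\dots,X_n$. The entries of $c\circ w$ after the $n$-th form the chain $\iota\circ w$. In this section and the next, $w\tau$ denotes the first entry of $\iota\circ w$, and $\eps\tau=I$.

\subsection{Flow automaton}\label{aut:def}
An entry of a chain is \textbf{redundant} if it is $\mathcal L$-equivalent to its predecessor. If $X_{i+1}$ is redundant, then $X_iM_{i+1}\GL X_{i+1}M_{i+1}$ is settled, so
\[
 M_i=M_{i+1}=M_{i+2}\,Z(X_iM_{i+2}).
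\]
Thus a redundant entry stays redundant, and deleting it does not change the multipliers of the other entries.

The states of $\cA$ are the finitely many chains without redundant entries. Let $c\act s$ be $c\circ s$ with its redundant entries deleted. By the preceding remark, $c\act w$ is obtained from $c\circ w$ in the same way for every word $w$. Sending each non-empty chain to its first entry defines a flow with values in $\cK$.

\begin{lem}\label{lem:cut2}
Let $c$ be a chain of length $n$, and let $1\leq i\leq n$.
\begin{enumerate}
\item For every word $w$ we have $\mu_i(c,w)\in\IG\cK^I\,(w\tau)$.
\item If $x$ is idempotent in $\scT_\cA$, then $x\tau$ is regular and $\mu_i(c,x)\in\IG\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Induct on $|w|$. When $s$ is applied to $c\circ w=(X_1',X_2',\dots)$, the multipliers satisfy
\[
 (w\tau)M_{n+1}=(ws)\tau\qquad\text{and}\qquad M_i=M_{n+1}Z_n\cdots Z_i ,
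\]
where $Z_k=Z(X_k'M_{k+1})$. Each $Z_k$ is either $I$ or an idempotent with
\[
 Z_k\lL X_k'M_{k+1}\lL X_{k+1}'M_{k+1}\lL(ws)\tau .
\]
Repeated use of Lemma \ref{lem:idem}(1) gives $(w\tau)M_i\in\IG\cK^I\,\bigl((ws)\tau\bigr)$, which completes the step.

(2) By (1), $x\tau=(xx)\tau\in(x\tau)\IG\cK^I(x\tau)$. So $x\tau$ is regular, and it lies in $\IG\cK$ by Lemma \ref{lem:idem}(2). Now apply (1) again.
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
The semigroup $\scT_\cA$ lies in $\EH$.
\end{prop}

\begin{proof}
Let $G$ be a subgroup of $\IG{\scT_\cA}$. It acts faithfully on the states fixed by its identity. Let $O$ be an orbit of this action, and let $G_O$ be the permutation group induced on $O$. It suffices to show that $G_O\in\pv H$.

Let $U$ be the semigroup of words which represent elements of $G$ and are concatenations of words idempotent in $\scT_\cA$. It maps onto $G$. Say that an entry of $c$ \textit{survives} $w$ if it is not redundant in $c\circ w$. The survivors become an initial segment of $c\act w$. Let $m\geq1$ be the least number of survivors over all $c\in O$ and $w\in U$, attained at $c_0$ and $x$. Lengthening $x$, we may assume that it represents the identity of $G$.

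For any $v,w\in U$, the $m$ survivors of $c_0$ under $x$ also survive $xvw$. Hence the first $m$ entries of every $c\in O$ survive every $w\in U$. Denote them by $X_1(c),\dots,X_m(c)$. Every word of $U$ can be lengthened to one which fixes $c$, so each of these entries stays in one $\mathcal R$-class while a word of $U$ is read. By \ref{aut:Z}(3), all factors $Z(\cdot)$ introduced at positions $1,\dots,m$ are then equal to $I$. Therefore
\[
 \mu_1(c,w)=\dots=\mu_m(c,w)\qquad(c\in O,\ w\in U).
\]

Put $B=x\tau$, and let $n$ be the length of $c_0$. Entry $n+1$ of $c_0\circ xx$ is $(xx)\tau=B$, and it is redundant. Indeed, either it is already redundant in $c_0\circ x$, or it becomes entry $m+1$ of $c_0\act x=c_0$, which does not survive $x$. Entries $m+1,\dots,n$ are redundant too, so $X_m(c_0)\GL B$.

Now let $c\in O$. We have $X_m(c)\GR X_m(c_0)$, and the chain $c\circ x$ shows that $X_m(c)\lL B$. By stability of finite semigroups, $X_m(c)\GL B$. Thus all the $X_m(c)$ lie in one $\mathcal H$-class. Moreover, the entries of $c=c\act x$ after the $m$-th are exactly the entries of $\iota\act x$ after the first, so they do not depend on $c$.

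It follows that $w\mu=\mu_m(c,w)$ does not depend on $c\in O$. By Lemma \ref{lem:cut2}(2), this defines a morphism $\mu:U\to\IG\cK$. A word $w\in U$ acts on $O$ by multiplying the first $m$ entries by $w\mu$. Hence $U\mu$ maps onto $G_O$, and so does some subgroup $G'$ of $U\mu$.

The element $B$ is regular and settled, so it is $\mathcal L$-equivalent to a maximal idempotent $E$. For $g\in G'$ we have $Eg\GL X_m(c_0)g\GL E$, and hence $Eg\GH E$. Thus $g\mapsto Eg$ is a morphism from $G'$ to the $\mathcal H$-class of $E$. Let $N=K_{\pv H}(G')$. By Definition \ref{def:CEH}, the set
\[
 E\cdot\bigcup N=\bigcup_{g\in N}Eg
\]
belongs to $E\cK E$. It contains $E$, so it equals $E$. For $g\in N$ we obtain $Eg\subseteq E$ and $E=Eg^{-1}g\subseteq Eg$. So $N$ fixes $E$, and with it every $X_i(c)\lL E$. Hence $G_O$ is a quotient of $G'/N\in\pv H$.
\end{proof}

\begin{thm}\label{thm:EH}
For every pseudovariety of groups $\pv H$ we have $\PL_{\EH}=\mathscr C_{\EH}$. If $\pv H$ has decidable membership, then $\EH$ has decidable pointlikes. In particular, $\pv{EA}$ has decidable pointlikes.
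\end{thm}

\begin{proof}
One inclusion is Proposition \ref{prop:lower}. The other follows from \ref{pre:flow}, \ref{aut:def} and Proposition \ref{prop:upper}. If $\pv H$ is decidable, then $K_{\pv H}$ is computable, and hence so is $\mathscr C_{\EH}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\pv V$ be a semidirectly closed pseudovariety which contains $\pv{Sl}$ and has decidable membership. Then $\pv V$ and $\pv{EV}$ have decidable pointlikes.
\end{thm}

\begin{proof}
Membership in $\pv{EV}$ is decidable as well. We use \ref{pre:cases}.
\begin{enumerate}
\item If $RZ\notin\pv V$, then $\pv V\subseteq\pv{EV}\subseteq\pv{ER}$. Apply Lemma \ref{lem:track} and Theorem \ref{thm:ER}.
\item If $RZ\in\pv V$ and $RZ^I\notin\pv V$, apply Proposition \ref{prop:LER} and \ref{pre:flow}.
\item If $RZ^I\in\pv V$, then $\pv V=\Hbar$ with $\pv H$ decidable. Such a pseudovariety has decidable pointlikes by the main theorem of \cite{vGS}, and $\pv{EV}$ does by Theorem \ref{thm:EH}.\qedhere
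\end{enumerate}
\end{proof}

\section{Undecidable cases}\label{sec:undec}

\subsection{}
We first show that the hypothesis $\pv V\subseteq\pv{ER}$ cannot be dropped from Theorem \ref{thm:ER}. The rest of the section concerns the operator $\pv E$.

\begin{prop}
Some tracking-closed pseudovariety has decidable membership and undecidable pointlike pairs.
\end{prop}

\begin{proof}
Let $p_m$ be the $m$-th odd prime. Over the alphabet $\{a,b,d\}$ put $[x,y]_n=bxa^nyb$ and
\[
 \pi_{m,n}=[d,d]_1[b,b]_1\bigl([d,b]_1[b,d]_1\bigr)^{p_m-1}\prod_{x,y\in\{b,d\}}[x,y]_n^{\,p_m}.
\]
Call $(m,n)$ \textit{active} if $n\geq3$ is odd and the $m$-th Turing machine does not halt within $n$ steps. Let $\pv W$ consist of the finite semigroups in which all elements have odd period and, for each active $(m,n)$, all values of $\pi_{m,n}$ have period prime to $p_m$. This is a pseudovariety. It is tracking-closed because, if $\eta$ tracks $\cA$, the period of a word in $\scT_\cA$ divides its period under $\eta$. To test a semigroup $T$, it suffices to consider $p_m\leq|T|$ and $n\leq3|T|+3$, since a larger $n$ can be lowered by twice the period of the value of $a$. So $\pv W$ is decidable.

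Fix $m$ and put $p=p_m$. Among the words with no factor $da^nd$ for odd $n\geq3$, let $L_0$ consist of those in which the number of occurrences of $dad$ is divisible by $p$, and let $L_1$ consist of the others. We show that $L_0$ and $L_1$ are $\pv W$-separable exactly when the $m$-th machine halts.

Suppose that it does not halt, and take a morphism into a member of $\pv W$. It identifies $a^n$ with $a^{n'}$ for some odd $n\geq3$ and some even $n'>n$. So the image of $\pi=\pi_{m,n'}$ has period $r$ prime to $p$. The word $\pi$ contains $dad$ once. For large $j$, the words $\pi^{jp}\in L_0$ and $\pi^{jp+r}\in L_1$ have the same image.

Suppose that it halts in $N$ steps. Define $L$ as $L_0$ was defined, but forbid $da^nd$ only for odd $n$ with $3\leq n\leq N$. Then $L$ contains $L_0$ and misses $L_1$. In its syntactic semigroup the period of any word $w$ divides $p$. The period is $1$ if $w$ contains a forbidden factor, or if the number of occurrences of $dad$ in the cyclic word $w$ is divisible by $p$.

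Let $w=\pi_{m,n}\sigma$, where $(m,n)$ is active and $\sigma$ is a non-erasing substitution. Let $\phi(x,y,z)$ count the occurrences of $dad$ in $(xyz)\sigma$ whose middle letter lies in $y\sigma$. The cyclic count for $w$ is the sum of $\phi$ over the cyclic factors of length three of $\pi_{m,n}$. Modulo $p$ it equals
\[
 \phi(d,a,d)+\phi(b,a,b)-\phi(d,a,b)-\phi(b,a,d).
\]
If $|a\sigma|\geq2$, then $\phi(x,a,y)$ is a function of $x$ plus a function of $y$, and this expression vanishes. So if it does not vanish, then $a\sigma=a$, and for some $x,y\in\{b,d\}$ the word $x\sigma$ ends with $d$ and $y\sigma$ begins with $d$. In that case $w$ contains the forbidden factor $da^nd$. Hence $w$ always has period $1$, and the syntactic semigroup of $L$ lies in $\pv W$.
\end{proof}

\subsection{A rewriting system}\label{un:thue}
We will split a rewriting system into two overlapping halves, each of which takes place in an idempotent-generated semigroup of bounded size. Sapir's undecidability theorem for amalgams of finite semigroups \cite{Sap} exploits a similar overlap. For earlier encodings of undecidable problems in identities of finite semigroups, see \cite{ABR}.

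Fix a deterministic Turing machine whose sets of accepted and rejected inputs are recursively inseparable. Assume that its tape is one-way infinite, that it never leaves the tape, and that it never writes the blank $\square$. We encode it in the manner of Post \cite{Post}. Let $\Delta$ consist of the tape symbols and the \textit{head letters} $(q,c)$, with $q$ a state and $c$ a tape symbol. The moves of the machine give rules $xy\to x'y'$ of the forms
\[
 (q,c)\,d\to c'\,(q',d)\qquad\text{and}\qquad d\,(q,c)\to(q',d)\,c' .
\]
No right side contains the letter $\square$, and no rule applies in a halting state. A word with one head letter rewrites in at most one way. So two such words which are equivalent under the rules have a common descendant.

For a given input, let $C$ be the set of words of even length obtained by appending blanks to the initial configuration. Let $C'$ be the set of words of even length which contain an accepting head letter. If the input is accepted, then some word of $C$ rewrites to a word of $C'$.

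If the input is rejected, then every word of $C$ rewrites to an irreducible word outside $C'$. So the closure $\widehat C$ of $C$ under equivalence misses $C'$. Choose an even $r$ exceeding the input length and all visited positions. The word of $C$ of length $r+2j$ rewrites to an irreducible word $f\square^{2j}$, with $f$ independent of $j$. Since no right side contains a blank, its class is $F\square^{2j}$, where $F$ is the class of $f$. Thus the words of $\widehat C$ of length at least $r$ form the set $F(\square\square)^*$.

\subsection{Identities}
Take $\Delta\cup\{\gamma\}$ as a set of variables. Let $U$ be a word listing each letter of $\Delta$ once. Let $Y$ be a word containing $uvu$ for all variables $u$ and $v$, equal or not. Put
\[
 H=\gamma\gamma\,Y\,(U\gamma)^k\,\gamma,\qquad k=|Y|+7 .
\]
Let $\pv X$ be the pseudovariety of semigroups in which
\[
 xHy=x'Hy'\qquad\text{for every rule } xy\to x'y'
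\]
whenever each variable $v$ is given a value $ge_vg$, with $g$ and all the $e_v$ idempotent. Clearly $\pv{EX}=\pv X$.

Let $\Sigma=\Delta\cup\{\alpha,\beta\}$, and obtain $A$ and $B$ from $H$ by replacing $\gamma$ with $\alpha$ and $\beta$ respectively. Encode words of even length by
\[
 (d_1d_2\cdots d_{2j})\kappa=d_1A\,d_2B\cdots d_{2j-1}A\,d_{2j}B .
\]
The word $P=(\square\square)\kappa$ is primitive, because its letters $\alpha$ all precede its letters $\beta$. A $\beta$-free factor of an encoded word is a factor of some $dAd'$ with $d,d'\in\Delta$. The only factor of $dAd'$ of length $|A|$ which begins and ends with a doubled letter is the displayed $A$. The same statements hold for $\alpha$-free factors and $B$.

\subsection{The monoid of a rejected input}\label{un:N}
Suppose that the input is rejected. Let $N$ be the syntactic monoid of the regular language $L=\widehat C\kappa$. Its zero is the class of words which are not factors of words of $L$. No letter equals $1$ in $N$, since all lengths in $L$ are multiples of $|P|$. As $A$ and $B$ occur in encoded words only where displayed, every rule gives
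\[
 xAy=x'Ay'\qquad\text{and}\qquad xBy=x'By'\qquad\text{in } N .
\]

Call a word \textbf{long} if its length is at least $(r/2+1)|P|$. If a long word occurs in a word of $L$, then its last $|P|$ letters, and everything after them, lie in the tail $P^*$ of $(F\kappa)P^*$. Hence repeating the last $|P|$ letters of a long word does not change its class in $N$. So the long factors of powers of $P$ represent a set $J\subseteq N$ with $|J|\leq|P|^2$.

Every regular element of $N$ other than $0$ and $1$ lies in $J$. Indeed, it is represented by all the words $(wv)^jw$ for some $w\neq\eps$ and some $v$. For large $j$, the suffix $(wv)^jw$ of an occurrence of $(wv)^{2j}w$ is long and lies in the tail.

\begin{lem}\label{lem:rigid}
Let $\sigma$ send each variable to a word which is zero in $N$, long, empty, or a letter other than $\beta$. Then $(xHy)\sigma=(x'Hy')\sigma$ in $N$ for every rule. The same holds with $\alpha$ in place of $\beta$.
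\end{lem}

\begin{proof}
We may assume that $H\sigma$ is non-zero in $N$.

Suppose that some $w=u\sigma$ is long, and let $w_0$ be its suffix of length $|P|$. For each variable $v$, the words $ww$ and $w(v\sigma)w$ are non-zero. So $w_0w$ and $w_0(v\sigma)w$ are factors of a power of $P$, and they begin and end with $w_0$. Since $P$ is primitive, $w$ and $v\sigma$ are powers of $w_0$. Both sides are therefore long powers of $w_0$, and these are equal in $N$.

Otherwise each $v\sigma$ has length at most one, and $H\sigma$ is a factor of some $dAd'$. Let $p=|(U\gamma)\sigma|$. If $p=0$, both sides are empty. If $p\geq1$, note that only $k-2$ letters of $dAd'$ lie outside $(U\alpha)^k$. So $((U\gamma)\sigma)^k$ overlaps $(U\alpha)^k$ in at least $2p$ letters. Equal letters of $(U\alpha)^k$ are at distances divisible by $|U|+1$, which forces $p=|U|+1$. Thus no variable is erased. Then $H\sigma$ has length $|A|$ and begins and ends with a doubled letter, so $H\sigma=A$. The two sides are now $xAy$ and $x'Ay'$.
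\end{proof}

\subsection{The separating semigroup}
Let $\mathcal M$ be the Rees matrix semigroup of triples $(i,n,j)$, with $i\in\Sigma\cup\{\eps\}$, $n\in N$ and $j\in\{0,1,2\}$. Its product is $(i,n,j)(i',n',j')=(i,np_{ji'}n',j')$, where
\[
 p_{0i}=i,\qquad p_{1\beta}=0,\qquad p_{1i}=1\ \ (i\neq\beta),\qquad p_{2i}=1 .
\]
Let $T$ consist of a zero, the triple $(1,I,2)$, and the triples $(l,(i,n,j),l')$ with $l,l'\in\{1,2\}$, with $j\leq l'$, and with $i\neq\alpha$ if $l=2$. Set $(l,m,l')(l',m',l'')=(l,mm',l'')$, using the product of $\mathcal M^I$, and let all other products be zero. The set $T$ is closed under this associative product.

\begin{lem}\label{lem:T}
We have $T\in\pv X$, and $|\IG T|$ is bounded by a constant independent of the rejected input.
\end{lem}

\begin{proof}
The non-zero idempotents of $T$ have the form $(l,(i,n,j),l)$ with $np_{ji}n=n$. Products involving both values of $l$ are zero, and every variable occurs on both sides of each identity. So we may fix $l$ and compute in $\mathcal M$. By \ref{un:N}, an idempotent either has $n\in J\cup\{0\}$ or has $n=p_{ji}=1$; call it \textit{small} in the latter case. A small idempotent has $i\neq\beta$ if $l=1$, has $i\neq\alpha$ if $l=2$, and has $i=\eps$ if $j=0$. We treat $l=1$; the argument for $l=2$ exchanges $\alpha$ and $\beta$.

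Let $g=(i,n,j)$ and $e_v=(i',n',j')$ be idempotents. Then $ge_vg=(i,m_v,j)$ with $m_v=np_{ji'}n'p_{j'i}n$. Put $v\sigma=m_vp_{ji}$. A word $w$ in the variables takes the value $(i,(w\sigma)n,j)$. If $g$ or $e_v$ is not small, then $v\sigma$ is zero or is represented by a long word. If both are small, then $v\sigma=p_{ji'}p_{j'i}$, and each factor is $1$ or a letter other than $\beta$. They are not both letters, because $j=0$ forces $i=\eps$. Lemma \ref{lem:rigid} now gives $T\in\pv X$.

Consider a product of idempotents with non-zero middle entry. If all factors are small, that entry is represented by a $\beta$-free word. Otherwise, cutting at the first factor which is not small represents it by $wpw'$. Here $w$ is $\beta$-free, $|p|\leq1$, and $w'$ begins with a long factor of a power of $P$. Since $w'$ is non-zero, it is itself such a factor, so it represents an element of $J$. Non-zero $\beta$-free words have length at most $|A|+2$, and $|J|\leq|P|^2$. This gives the bound.
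\end{proof}

\begin{thm}\label{thm:undec}
There is a pseudovariety $\pv V$, generated by one finite semigroup, such that $\pv{EV}$ has undecidable pointlike pairs. In particular, $\pv E$ does not preserve decidability of pointlikes.
\end{thm}

\begin{proof}
Up to isomorphism, finitely many non-empty members of $\pv X$ have order at most the constant of Lemma \ref{lem:T}. Let $\pv V$ be generated by their direct product. The finitely generated free objects of $\pv V$ are finite and computable, so $\pv V$ has decidable pointlikes. We have $\pv{EV}\subseteq\pv X$, and $T\in\pv{EV}$ for each rejected input.

Over the alphabet $\{a,b\}\cup\{c_x\mid x\in\Sigma\}$, define a substitution by regular languages:
\begin{gather*}
 x\lambda=(ab)^+(ac_x)^+(ab)^+\quad(x\in\Delta),\\
 \alpha\lambda=(ab)^+c_\alpha^+(ab)^+,\qquad \beta\lambda=(ab)^+a\,c_\beta^+\,b(ab)^+ .
\end{gather*}
The languages $C\kappa\lambda$ and $C'\kappa\lambda$ are regular and computable from the input. By recursive inseparability and \ref{pre:pl}, it suffices to show that they are $\pv{EV}$-separable for rejected inputs and not for accepted ones.

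If the input is rejected, map into $T$ by
\begin{gather*}
 a\mapsto(1,I,2),\qquad b\mapsto(2,(\eps,1,0),1),\qquad c_x\mapsto(2,(x,1,1),1)\quad(x\in\Delta),\\
 c_\alpha\mapsto(1,(\alpha,1,1),1),\qquad c_\beta\mapsto(2,(\beta,1,2),2).
\end{gather*}
The images of $ab$, $ac_x$, $c_\alpha$ and $c_\beta$ are idempotent. For $w\in\Sigma^+$, every word of $w\lambda$ is sent to $(1,(\eps,w,0),1)$. Since $N$ recognizes $L$, which contains $C\kappa$ and misses $C'\kappa$, the two languages have disjoint images.

Suppose that the input is accepted. Take any morphism into some $T'\in\pv{EV}$, and identify letters with their images. Choose $n$ such that all $n$-th powers in $T'$ are idempotent. Put
\[
 g=(ab)^n,\qquad g'=(ba)^n,\qquad h=ga=ag',\qquad h'=b(ab)^{2n-1}.
\]
Then $h'h=g'$, $hg'=h$, $g'h'=h'$ and $ah'=g$. In particular $s\mapsto hsh'$ is a morphism on $g'T'g'$. Define $\varphi:\Sigma^+\to T'$ by
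\begin{gather*}
 x\varphi=g(ac_x)^ng=h\bigl(g'(c_xa)^ng'\bigr)h'\quad(x\in\Delta),\\
 \alpha\varphi=g\,c_\alpha^n\,g,\qquad \beta\varphi=h\,c_\beta^n\,h'=h\bigl(g'c_\beta^ng'\bigr)h' .
\end{gather*}
Each $w\varphi$ is the image of a word of $w\lambda$. Since $T'\in\pv X$, the identities at $g$ give $(xAy)\varphi=(x'Ay')\varphi$ for every rule. The identities at $g'$ give $(xBy)\varphi=(x'By')\varphi$. Thus $\kappa\varphi$ is invariant under rewriting. Some word of $C$ rewrites to a word of $C'$, so the images of the two languages meet.
\end{proof}

\end{document}
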